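# Polynomial functors in manifold calculus, without handles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Arakawa's classification of polynomial functors on a topological, PL or smooth manifold, with values in any cocomplete ∞-category. Existence follows from a bar resolution, and uniqueness from a Lebesgue number argument. The proof is the same in every dimension and in all three categories of manifolds. It uses no handle decompositions, smoothing theory, spaces of embeddings or localization theorem for discs. We also deduce the classification of homogeneous functors and the characterization by Weiss descent.

## 1. Introduction

### The theorem

Fix one of the three categories: topological, PL or smooth. Embeddings, isomorphisms and isotopies are taken in that category. Let $M$ be a second countable Hausdorff $n$-manifold without boundary, and let $\mathcal O(M)$ be its poset of open sets. Let $k\ge0$, and let $\mathcal C$ be an ∞-category with small colimits. We work covariantly. Replacing $\mathcal C$ by $\mathcal C^{\mathrm{op}}$ gives the statements for presheaves, limits and right Kan extensions.

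A *multidisc* is an open set isomorphic to $\mathbb R^n\times S$, with $S$ finite and possibly empty. Let $\mathcal D_k\subset\mathcal O(M)$ be the full subposet of multidiscs with at most $k$ components. An inclusion $f:U\to V$ is an *isotopy equivalence* if there is an embedding $g:V\to U$ such that $fg$ and $gf$ are isotopic, through embeddings, to the identities. A functor is *isotopy invariant* if it sends isotopy equivalences to equivalences. We write $\operatorname{Fun}_{\mathrm{istp}}$ for the ∞-category of such functors.

A functor $F:\mathcal O(M)\to\mathcal C$ is

* *exhaustive* if $\operatorname{colim}_iF(U_i)\to F(\bigcup_iU_i)$ is an equivalence for every sequence $U_0\subset U_1\subset\cdots$;
* *$k$-excisive* if, for every open $U$ and all pairwise disjoint closed subsets $A_0,\dots,A_k$ of $U$, the map
$$\operatorname*{colim}_{\emptyset\ne R\subset\{0,\dots,k\}}F(U\setminus A_R)\longrightarrow F(U),\qquad A_R=\bigcup_{i\in R}A_i,$$
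is an equivalence.

Let $\mathcal E_k(M)$ be the ∞-category of exhaustive $k$-excisive functors. Let $\mathcal P_k\subset\mathcal E_k(M)$ be the full subcategory of isotopy invariant ones. Write $T_kF$ for the left Kan extension of $F|\mathcal D_k$ to $\mathcal O(M)$.

**Theorem A** ([A, Theorems 0.9 and 1.3]). *Left Kan extension restricts to an equivalence*
$$\operatorname{Fun}_{\mathrm{istp}}(\mathcal D_k,\mathcal C)\xrightarrow{\ \simeq\ }\mathcal P_k .$$
*The inclusion $\mathcal P_k\subset\operatorname{Fun}_{\mathrm{istp}}(\mathcal O(M),\mathcal C)$ has right adjoint $T_k$.*

The theorem has two halves. *Existence* says that the Kan extension lies in $\mathcal P_k$. *Uniqueness* says that equivalences in $\mathcal P_k$ are detected on $\mathcal D_k$.

### Previous proofs

Weiss [W] proved both halves for smooth $M$ and presheaves of spaces. For existence he uses double categories and quasifibrations, then a theorem on small discs, then a decomposition of a poset into ideals [W, §§3–4]. For uniqueness he uses induction on handles [W, Theorem 5.1]. Pryor [P] extended the result to smaller families of discs, and Songhafouo Tsopméné and Stanley [SS] extended it to simplicial model categories.

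Arakawa [A] proved the theorem in the generality above. His existence proof rests on the Ayala–Francis localization theorem [AF, Proposition 2.19], which he proves using complete Segal spaces and germs of embeddings. The localization criterion involved was found independently in [KSW]. As he notes, parts of the argument can instead be reduced to Weiss's case by applying mapping-space functors.

His uniqueness proof [A, Lemma 1.13] is again a handle induction. For topological manifolds it needs:

* the handle decompositions of Kirby–Siebenmann ($n\ge6$) and Quinn ($n=5$);
* the smoothability of noncompact connected 4-manifolds;
* the smoothability of manifolds of dimension at most 3.

Among more recent papers, [Li] quotes Theorem A from [A], and [DHS, §1.1] proves a version for functors defined only on multidiscs. I know of no earlier proof of Theorem A that avoids handle decompositions.

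### What is new

The theorems are Arakawa's. The contribution is the proof, which has two new steps.

1. **A packing argument replaces handle theory** (Lemma 4). Cover a compact set by finitely many small closed sets. An open subset either meets $k+1$ pairwise disjoint ones, which can be excised, or lies in $k$ small balls. This derives Weiss descent directly from excision and exhaustivity. In [W] and [A] that implication is obtained only after uniqueness. Having it first lets us deduce uniqueness using boxes in charts.

2. **A bar resolution reduces existence to configuration spaces** (Proposition 3). The simplicial object involved is a close relative of the one Weiss builds from his double category. The simplification is that its terms are iterates of a single operation. One lemma about that operation then gives isotopy invariance, exhaustivity and excision for all terms and all targets. No small-disc theorem or localization theorem is needed.

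Sections 3 and 4 contain the whole proof of Theorem A. Sections 5 and 6 deduce the classification of homogeneous functors and the descent characterizations. No result of [A], [AF] or [W] is assumed. We do not revisit the other material in [A], such as the fat-diagonal formula, the convergence estimates, or the context-free and boundary variants.

## 2. Standard facts

We use the basic calculus of colimits and Kan extensions [HTT, §§4.1, 4.3, 5.1.2]. Left Kan extension $u_!$ is left adjoint to restriction $u^*$. It is computed by colimits over comma categories, is transitive, and is fully faithful if $u$ is. A functor that is a right adjoint is cofinal.

Let $\mathcal S$ be the ∞-category of spaces, and let $|J|$ be the classifying space of a small category $J$. Topological spaces are viewed in $\mathcal S$ through their singular complexes. We use three further textbook facts.

**(F1) Van Kampen theorem** [HA, Theorem A.3.1]. Let $a\mapsto X_a$ be a functor from a small category $J$ to the poset of open subsets of a topological space $X$. Suppose that for every $x\in X$ the full subcategory $\{a:x\in X_a\}$ is weakly contractible. Then $\operatorname{colim}_aX_a\to X$ is an equivalence in $\mathcal S$.

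**(F2) Local systems.** Call a functor $\Phi:J\to\mathcal C$ a *local system* if it inverts all morphisms. Local systems are the same as functors $|J|\to\mathcal C$. Every local system factors as
$$J\xrightarrow{\ y\ }\mathcal S_{/|J|}\xrightarrow{\ \widehat\Phi\ }\mathcal C,$$
where $y(a)$ is the point $a:*\to|J|$ and $\widehat\Phi$ preserves colimits. This is the universal property of presheaves on $|J|$ [HTT, Theorems 2.2.1.2 and 5.1.5.6].

**(F3) Bar resolution** [HA, Example 4.7.2.7 and Theorem 4.7.3.5]. Let $f\dashv g$ be an adjunction between cocomplete ∞-categories, with $g$ conservative and colimit-preserving. Then every object $X$ in the domain of $g$ is the colimit of a simplicial object with terms $(fg)^{p+1}X$, $p\ge0$. Indeed, the augmented bar construction splits after applying $g$.

Each condition defining $\mathcal E_k(M)$ or $\mathcal P_k$ says that certain cones are sent to colimit cones. Since colimits commute with colimits, we have:

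**(∗)** Both classes are closed under colimits in $\operatorname{Fun}(\mathcal O(M),\mathcal C)$. Composition with a colimit-preserving functor between cocomplete targets preserves membership in them. If that functor is conservative, it also reflects membership.

## 3. Existence

Let $\mathcal J_j$ be the poset of multidiscs with exactly $j$ components, whose morphisms are the inclusions that are bijective on $\pi_0$. Let $\mathcal J_j(U)$ be the full subposet of those contained in $U$. Let $B_j(U)$ be the space of $j$-element subsets of $U$.

**Lemma 1.** *Every morphism of $\mathcal J_j$ is an isotopy equivalence.*

*Proof.* Working one component at a time, it suffices to show that the monoid of isotopy classes of open embeddings $f:\mathbb R^n\to\mathbb R^n$ is a group. The image of $f$ contains an open box. Let $s$ be an embedding of $\mathbb R^n$ onto this box that is a product of increasing maps. Linear interpolation in each coordinate is an isotopy from $s$ to the identity. (In the PL case, take the factors linear between consecutive integers, and interpolate over a triangulation of $\mathbb R\times[0,1]$ with vertex set $\mathbb Z\times\{0,1\}$.) Since $f\circ(f^{-1}s)=s$, every element of the monoid has a right inverse. Such a monoid is a group. ∎

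The first two steps of the next proof are due to Weiss [W, Example 2.4 and Lemma 3.5]. We derive them from (F1), as in [A, §3].

**Lemma 2.** *Let $j\le k$. There is an equivalence $|\mathcal J_j(U)|\simeq B_j(U)$, natural in $U$. For every local system $\Phi:\mathcal J_j\to\mathcal C$, the left Kan extension*
$$L_j\Phi:\mathcal O(M)\to\mathcal C,\qquad L_j\Phi(U)=\operatorname*{colim}_{D\in\mathcal J_j(U)}\Phi(D),$$
*belongs to $\mathcal P_k$.*

*Proof.* *Step 1: the space-valued functor $B_j$ belongs to $\mathcal P_k$.* Isotopic embeddings induce homotopic maps of configuration spaces, so $B_j$ is isotopy invariant.

A configuration in $\bigcup_iU_i$ lies in $U_i$ for all $i$ in a nonempty tail of $\mathbb N$. So (F1) gives exhaustivity.

For excision, a configuration $S\in B_j(U)$ misses at least one of the $k+1$ disjoint sets $A_i$. The indices $R$ with $S\subset U\setminus A_R$ are therefore the nonempty subsets of the nonempty set $\{i:S\cap A_i=\emptyset\}$. They form a contractible poset, and (F1) applies.

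*Step 2: the equivalence.* For $D\in\mathcal J_j$, let $N(D)\subset B_j(D)$ be the open set of configurations with one point in each component of $D$. It is homeomorphic to the product of the components, hence contractible. We have maps, natural in $U$,
$$|\mathcal J_j(U)|\xleftarrow{\ \simeq\ }\operatorname*{colim}_{D\in\mathcal J_j(U)}N(D)\longrightarrow B_j(U).$$
For $S\in B_j(U)$, the poset $\{D\in\mathcal J_j(U):S\in N(D)\}$ is nonempty and downward directed: take small disjoint coordinate boxes around the points of $S$. It is thus contractible, and the right-hand map is an equivalence by (F1).

*Step 3: coefficients.* Write $\Phi\simeq\widehat\Phi\circ y$ as in (F2). Since $\widehat\Phi$ preserves colimits, $L_j\Phi\simeq\widehat\Phi\circ L_jy$. The forgetful functor $\mathcal S_{/|\mathcal J_j|}\to\mathcal S$ is conservative and preserves colimits. It takes $L_jy$ to $L_j(*)=|\mathcal J_j(-)|\simeq B_j$. By Step 1 and (∗), first $L_jy$ and then $L_j\Phi$ belong to $\mathcal P_k$. ∎

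**Proposition 3 (existence).** *Let $i:\mathcal D_k\to\mathcal O(M)$ be the inclusion. If $G:\mathcal D_k\to\mathcal C$ is isotopy invariant, then $i_!G\in\mathcal P_k$.*

*Proof.* Let $w:\mathcal J_0\sqcup\dots\sqcup\mathcal J_k\to\mathcal D_k$ be the inclusion, and put $K=w_!w^*$. By Lemma 1, each $G|\mathcal J_j$ is a local system. By Lemma 2 and (∗),
$$i_!KG\simeq\coprod_{j\le k}L_j(G|\mathcal J_j)\in\mathcal P_k.$$
In particular $KG\simeq i^*i_!KG$ is again isotopy invariant. We may therefore iterate, and obtain $i_!K^{p+1}G\in\mathcal P_k$ for every $p\ge0$.

The functor $w^*$ preserves colimits, and it is conservative because $w$ is bijective on objects. By (F3), and because $i_!$ preserves colimits,
$$i_!G\simeq\operatorname*{colim}_{[p]\in\Delta^{\mathrm{op}}}i_!K^{p+1}G.$$
This belongs to $\mathcal P_k$ by (∗). ∎

## 4. Uniqueness

A family $\mathcal U$ of open subsets of $U$ is a *$k$-cover* of $U$ if every subset of $U$ with at most $k$ elements lies in a member of $\mathcal U$. In particular $\mathcal U$ is nonempty.

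**Lemma 4 (packing).** *Let $\alpha:E\to F$ be a morphism of $\mathcal E_k(M)$, and let $\mathcal U$ be a $k$-cover of $M$. Suppose that $\alpha_V$ is an equivalence whenever $V$ is contained in a member of $\mathcal U$. Then $\alpha$ is an equivalence.*

*Proof.* Every open set is the union of an increasing sequence of relatively compact open sets. By exhaustivity, it suffices to fix a compact $Z\subset M$ and treat the open sets $V$ of $M$ contained in $Z$.

Choose a metric on $Z$. There is an $\varepsilon>0$ such that

> any union of at most $k$ closed balls of radius $2\varepsilon$ in $Z$ lies in a member of $\mathcal U$.

For $k=0$ this says only that $\mathcal U$ is nonempty. For $k\ge1$, the open sets $W^k$, $W\in\mathcal U$, cover the compact space $Z^k$. Give $Z^k$ the maximum metric and take $4\varepsilon$ smaller than a Lebesgue number of this cover. A product of $k$ such balls then lies in some $W^k$, so each of the balls lies in $W$.

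Cover $Z$ by finitely many closed subsets of diameter at most $\varepsilon$, and call them *tiles*. We prove that $\alpha_V$ is an equivalence by induction on the number of tiles meeting $V$. Among these tiles choose a maximal pairwise disjoint family.

*Suppose the family has at most $k$ members.* Choose a point in each member. By maximality, every tile meeting $V$ meets a member. So every point of $V$ is within $2\varepsilon$ of a chosen point. Hence $V$ lies in a member of $\mathcal U$, and $\alpha_V$ is an equivalence. This case includes the start of the induction.

*Suppose the family contains $k+1$ tiles.* Their intersections $A_0,\dots,A_k$ with $V$ are pairwise disjoint and closed in $V$. For $R\neq\emptyset$, the open set $V\setminus A_R$ meets fewer tiles than $V$ does, so $\alpha$ is an equivalence on it. Since $E$ and $F$ are $k$-excisive, $\alpha_V$ is an equivalence. ∎

The maximal disjoint family is the familiar device from the Vitali covering lemma.

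**Lemma 5 (descent).** *Let $F\in\mathcal E_k(M)$. Let $\mathcal U$ be a $k$-cover of an open set $U$, closed under binary intersections. Then $\operatorname{colim}_{W\in\mathcal U}F(W)\to F(U)$ is an equivalence.*

*Proof.* For $V\in\mathcal O(U)$ put
$$E(V)=\operatorname*{colim}_{W\in\mathcal U}F(V\cap W).$$
Each functor $V\mapsto F(V\cap W)$ is exhaustive and $k$-excisive, so $E\in\mathcal E_k(U)$ by (∗). We must show that the natural map $\alpha:E\to F|\mathcal O(U)$ is an equivalence at $U$. By Lemma 4 for the manifold $U$, it suffices to check it at open sets $V\subset W_0$ with $W_0\in\mathcal U$.

Let $\mathcal U_0=\{W\in\mathcal U:W\subset W_0\}$. The diagram $W\mapsto F(V\cap W)$ factors through the functor $\mathcal U\to\mathcal U_0$, $W\mapsto W\cap W_0$. This functor is right adjoint to the inclusion, hence cofinal. Since $W_0$ is terminal in $\mathcal U_0$, we get $E(V)\simeq F(V\cap W_0)=F(V)$. ∎

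Lemmas 4 and 5 do not use isotopy invariance. Their proofs work on any locally compact, second countable Hausdorff space.

The last two steps of the next proof follow the usual local-to-global pattern. Arakawa uses the same pattern in [A, Theorem 1.10], where descent is a hypothesis.

**Proposition 6 (uniqueness).** *A morphism $\alpha$ of $\mathcal E_k(M)$ that is an equivalence on $\mathcal D_k$ is an equivalence.*

*Proof.* First, $\alpha$ is an equivalence on every multidisc, by induction on the number of components. If there are more than $k$, apply excision with $A_0,\dots,A_k$ distinct components.

Next, let $U$ be an open subset of a multidisc, which we identify with $\mathbb R^n\times S$. A *box* is a set $(a_1,b_1)\times\dots\times(a_n,b_n)\times\{s\}$. The finite disjoint unions of boxes in $U$, including the empty union, are multidiscs. They form a $k$-cover of $U$ closed under binary intersections. By Lemma 5, applied to the source and target of $\alpha$, the map $\alpha_U$ is an equivalence.

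Finally, the multidiscs form a $k$-cover of $M$, and $\alpha$ is an equivalence on all their open subsets. Lemma 4 finishes the proof. ∎

**Proof of Theorem A.** The functor $i_!$ is fully faithful. By Proposition 3 it takes isotopy invariant functors into $\mathcal P_k$. If $F\in\mathcal P_k$, the counit $i_!i^*F\to F$ is thus a morphism of $\mathcal P_k$. It is an equivalence on $\mathcal D_k$, hence an equivalence by Proposition 6. This proves the first assertion.

Now let $F$ be any isotopy invariant functor on $\mathcal O(M)$. Then $T_kF\in\mathcal P_k$. For $E\in\mathcal P_k$ we have $E\simeq i_!i^*E$, so the counit $T_kF\to F$ induces equivalences
$$\operatorname{Map}(E,T_kF)\simeq\operatorname{Map}(i^*E,i^*F)\simeq\operatorname{Map}(E,F).$$
This proves the second assertion. ∎

## 5. Homogeneous functors

Suppose that $\mathcal C$ is also pointed. Let $\mathcal H_k\subset\mathcal P_k$ be the full subcategory of *homogeneous* functors: those that vanish on all multidiscs with fewer than $k$ components.

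**Theorem B** ([A, Theorem 0.10 and Corollary 3.5]). *Restriction $\rho$ to $\mathcal J_k$ is an equivalence from $\mathcal H_k$ to the ∞-category of local systems on $\mathcal J_k$. Hence*
$$\mathcal H_k\simeq\operatorname{Fun}(\operatorname{Sing}B_k(M),\mathcal C).$$

*Proof.* The second statement follows from the first by Lemma 2 and (F2). For $k=0$ the first is Theorem A, so let $k\ge1$. We verify directly that the formula of [A, Proposition 3.7] gives an inverse to $\rho$. Put
$$L=L_k,\qquad T=T_{k-1},\qquad QX=\operatorname{cofib}(TX\to X).$$

A functor that is Kan extended from $\mathcal D_{k-1}$ is also Kan extended from $\mathcal D_k$. So Theorem A gives $\mathcal P_{k-1}\subset\mathcal P_k$. For a local system $\Phi$, both $L\Phi$ and $TL\Phi$ therefore lie in $\mathcal P_k$, and so does $QL\Phi$ by (∗). Every $QX$ vanishes on $\mathcal D_{k-1}$. Thus $QL\Phi\in\mathcal H_k$.

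*The natural map $\Phi\to\rho L\Phi\to\rho QL\Phi$ is an equivalence.* Fix $D\in\mathcal J_k$. For an open set $V\subset D$, let $\sigma(V)$ be the union of the components of $D$ that meet $V$. It is constant along morphisms of $\mathcal J_k(D)$. Hence $\mathcal J_k(D)=\mathcal J'\sqcup\mathcal J''$, where $\sigma=D$ on $\mathcal J'$ and $\sigma\ne D$ on $\mathcal J''$. The object $D$ is terminal in $\mathcal J'$, so
$$L\Phi(D)\simeq\Phi(D)\sqcup\operatorname*{colim}_{\mathcal J''}\Phi.$$

Let $\Pi$ be the poset of unions of fewer than $k$ components of $D$. Its inclusion into $\{V\in\mathcal D_{k-1}:V\subset D\}$ has left adjoint $\sigma$, so it is cofinal. For $V\in\Pi$, the comma category of $\sigma:\mathcal J''\to\Pi$ over $V$ is $\mathcal J_k(V)$. Thus $L\Phi|\Pi\simeq\sigma_!(\Phi|\mathcal J'')$, and
$$TL\Phi(D)\simeq\operatorname*{colim}_{\Pi}L\Phi\simeq\operatorname*{colim}_{\mathcal J''}\Phi.$$
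These identifications respect the maps to $L\Phi(D)$, which all come from inclusions into $\mathcal J_k(D)$. So $TL\Phi(D)\to L\Phi(D)$ is the inclusion of the second summand, and $\Phi(D)$ maps by an equivalence to its cofiber.

*There is a natural equivalence $QL\rho F\simeq F$ for $F\in\mathcal H_k$.* The counit $L\rho F\to F$ gives natural maps
$$QL\rho F\longrightarrow QF\longleftarrow F.$$
The right-hand map is an equivalence because $TF\simeq0$. The left-hand map is an equivalence on $\mathcal D_{k-1}$, where both sides vanish.

On $\mathcal J_k$, precompose the left-hand map with the equivalence $\rho F\to\rho QL\rho F$ just obtained. By the triangle identity, the result is the equivalence $\rho F\to\rho QF$. So the left-hand map is an equivalence on all of $\mathcal D_k$, and Proposition 6 applies. ∎

## 6. The descent characterizations

**Corollary C** ([A, Theorem 1.9]). *For an isotopy invariant functor $F:\mathcal O(M)\to\mathcal C$, the following are equivalent.*

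1. *The map $T_kF\to F$ is an equivalence.*
2. *Let $U$ be open, $I$ a small ∞-category, and $\chi:I\to\mathcal O(U)$ a functor. Suppose that the full subcategory $I_S=\{a:S\subset\chi(a)\}$ is weakly contractible for every $S\subset U$ with at most $k$ elements. Then $\operatorname{colim}_IF\chi\to F(U)$ is an equivalence.*
3. *For every downward closed $k$-cover $\mathcal U$ of an open set $U$, the map $\operatorname{colim}_{\mathcal U}F\to F(U)$ is an equivalence.*
4. *$F$ is $k$-excisive and exhaustive.*

*Proof.* (1)⇒(2). Every small ∞-category receives a functor from a poset all of whose pullbacks are cofinal [K, Tags 02MD and 02N9]. Cofinal functors are weak homotopy equivalences, so, as in [A], we may assume that $I$ is a poset.

The isotopy invariant functors satisfying (2) form a class with the closure properties (∗). By (F1), this class contains $B_j$ for $j\le k$. Apart from isotopy invariance, these are the only properties of $\mathcal P_k$ used in Section 3. Hence the class contains $T_kF$.

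(2)⇒(3). The members of $\mathcal U$ containing $S$ form a nonempty poset closed under binary intersections, which is contractible.

(3)⇒(4). Take the punctured cube or the increasing sequence in question, and let $\mathcal U$ consist of all open subsets of its terms. This is a downward closed $k$-cover of $U$, respectively of $\bigcup_iU_i$. For $W\in\mathcal U$, consider the indices whose term contains $W$. They are the nonempty subsets of a nonempty finite set in the first case, and a tail of $\mathbb N$ in the second. Both posets are contractible, so the diagram is cofinal in $\mathcal U$ by Quillen's Theorem A [HTT, Theorem 4.1.3.1].

(4)⇒(1). This is Theorem A. ∎
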